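\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pol}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\SO}{\mathcal O}
\newcommand{\SRR}{\mathcal R^0}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\co}{\mathfrak c}
\DeclareMathOperator{\Cent}{Cent}

\begin{document}

\title[Polynomial homeomorphisms and seminormalization]{Polynomial homeomorphisms and seminormalization in real algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

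\begin{abstract}
We describe the polynomial homeomorphisms between real algebraic sets, with no assumption of finiteness, birationality or centrality. Those with a hereditarily rational inverse are exactly the compositions of pull-backs of the parametrization of the cusp $a^3=c_1^2+\cdots+c_m^2$, and we express the least possible $m$ in terms of levels of fields. The others require one more kind of elementary step. We also construct a seminormalization of the whole real locus, and we classify the maximal finite birational bijections onto a given algebraic set.
\end{abstract}

\maketitle

This paper is concerned with the polynomial maps between real algebraic sets that do not change the topology. Our aim is to remove the hypotheses under which such maps have been characterized so far.

We first recall the classical situation. The weak normalization and the seminormalization \cite{AN,AB,Tr} provide a biggest variety in finite birational bijection with a given complex variety. Swan \cite{Sw} showed that such bijections are generated by a single operation, which consists in adjoining an element $b$ when $b^2$ and $b^3$ are already present. Morphisms that are not assumed finite are studied, over algebraically closed fields, in \cite{BFMQ}.

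In real geometry, Fichou, Monnier and Quarez \cite{FMQ} associate with an algebraic set $X$ two maps $\pi^{w_c}:X^{w_c}\to X$ and $\pi^{s_c}:X^{s_c}\to X$. Their main theorems deal with a \emph{finite} and \emph{birational} map $\pi:Y\to X$, and with its restriction $\Cent Y\to\Cent X$ to the \emph{central loci}. This restriction is bijective if and only if $\pi^{w_c}$ factorizes through $\pi$. It is bijective with a hereditarily rational inverse if and only if $\pi^{s_c}$ factorizes through $\pi$. They also show that a biggest finite birational bijection onto the whole of $X$ need not exist \cite[Ex.~5.6]{FMQ}.

Monnier \cite{Mo} extended the central seminormalization to extensions of domains, and proved a decomposition theorem in the style of Traverso. His centrally subintegral extensions of real domains are still integral and birational. Bernard \cite{Be} obtained a universal property involving all real points, for the finite maps whose \emph{complex} fibers over real points are singletons. The failure of bijectivity has recently led to the study of monoreal extensions and of injectivity on real spectra \cite{FMQ2}.

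\vskip 3mm

We drop the three hypotheses together. Write $|b|^2=b_1^2+\cdots+b_m^2$. The map
$$\R^m\longrightarrow\{(a,c)\in\R\times\R^m\mid a^3=|c|^2\},\qquad b\longmapsto(|b|^2,|b|^2b)$$
is a homeomorphism. We call its pull-backs by polynomial maps \emph{cuspidal modifications with $m$ squares}. A \emph{monoreal modification} of $X$ adjoins the root of a monic polynomial of odd degree which has a single real root at each point of $X$. A polynomial map is \emph{biregulous} if it is bijective and its inverse is continuous and hereditarily rational.

The level of a non-real field is the least number of squares whose sum is $-1$. Let $\ell_n$ be the largest level of a non-real field of transcendence degree at most $n$ over $\R$. Pfister \cite{Pf} proved that $\ell_n\leq2^n$.

\vskip 2mm
{\bf Theorem A.}
{\it Let $X$ be a real algebraic set of dimension $d\geq1$, let $m=\ell_{d-1}+1$, and let $\pi:Y\to X$ be any polynomial map.
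\begin{enumerate}
\item $\pi$ is biregulous if and only if it is a finite composition of cuspidal modifications with $m$ squares.
\item $\pi$ is a homeomorphism if and only if it is a finite composition of cuspidal modifications with $m$ squares and of monoreal modifications.
\end{enumerate}
For every $X$, both statements become false if $m$ is replaced by $m-1$.}
\vskip 2mm

One has $\ell_0=1$, $\ell_1=2$ and $\ell_2=4$, the last value being a consequence of \cite{CEP} (see \cite[Ch.~XI]{La}). The exact number of squares is therefore $2$ for curves, $3$ for surfaces and $5$ for threefolds, whereas Swan's operation is the case of one square. We do not compute $\ell_n$ for $n\geq3$. On the central loci, Theorem \ref{central} removes the finiteness hypothesis from both characterizations of \cite{FMQ} in a similar way.

On the whole real locus, the universal properties take the following form.

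\vskip 2mm
{\bf Theorem B.}
{\it Let $X$ be a real algebraic set.
\begin{enumerate}
\item There is a finite biregulous map $\pi^s:X^s\to X$, functorial in $X$, such that a polynomial map $\pi:Y\to X$ is finite and biregulous if and only if $\pi^s$ factorizes through $\pi$ by a surjection.
\item The union of the rings $\Pol(Y)$, over all biregulous maps $Y\to X$, is the ring of continuous hereditarily rational functions on $X$.
\item There are finitely many maximal finite birational bijections $\pi_i^w:X_i^w\to X$, $1\leq i\leq N$. A finite birational map $\pi:Y\to X$ is bijective if and only if some $\pi_i^w$ factorizes through $\pi$ by a surjection. If $X$ is central then $N=1$.
\end{enumerate}}
\vskip 2mm

The set $X^s$ may have more irreducible components than $X$, and this is how it escapes the counterexample of \cite{FMQ}. The sets $X_i^w$ are the leaves of an explicit finite tree. This gives a necessary and sufficient condition for a biggest finite birational bijection to exist (Theorem \ref{weak}).

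The proof of Theorem A uses conductors, as do those of Traverso and Swan. The main difficulty is that the conductor of a non-finite extension has no reason to be non-zero. We deal with it by applying Shilov's minimal boundary argument to a Berkovich spectrum.

\vskip 3mm

The first section introduces the elementary modifications. The second one contains the study of conductors. In the third one we prove Theorem A and its central counterpart, and in the fourth one Theorem B. The last section treats curves and an example of a surface.

\section{Preliminaries on real algebraic sets}

\subsection{Semialgebraic and hereditarily rational functions}

Algebraic sets are real, in the sense of \cite{BCR}, and may be reducible. Topological terms refer to the Euclidean topology unless we say otherwise. The central locus $\Cent X$ is the union of the closures of the non-singular loci of the irreducible components of $X$. It is Zariski dense in $X$, and $X$ is central if $X=\Cent X$.

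Let $S\subset\R^n$ be a closed semialgebraic set. We denote by $\Pol(S)$ its ring of polynomial functions, and by $\Z(h)\subset S$ the zero set of a function $h$. For an algebraic set $X$, we write $\K(X)$ for the total ring of fractions of $\Pol(X)$, and $X'$ for the normalization. A polynomial map $Y\to X$ is finite if $\Pol(Y)$ is a finite $\Pol(X)$-module, and birational if it induces an isomorphism $\K(X)\simeq\K(Y)$.

We will use the following consequence of \cite[Prop.~2.6.2, Thm.~2.6.6]{BCR}.
\begin{enumerate}
\item[(L)] A continuous semialgebraic function $\nu\geq0$ on $S$ is bounded by a polynomial. If it vanishes on $\Z(h)$, with $h\in\Pol(S)$, then for every large $k$ there is $P\in\Pol(S)$ such that $\nu^k\leq h^2P$.
\end{enumerate}

A continuous function $f:S\to\R$ is \emph{hereditarily rational} if, for every irreducible algebraic set $V$ in which $V\cap S$ is Zariski dense, there are polynomials $p,q$ with $q_{|V}\neq0$ and $qf=p$ on $V\cap S$. These functions form a ring $\SRR(S)$. They are semialgebraic, and stable under restriction and composition. For $S=X$ they are the regulous functions of \cite{KN,FHMM}, and for $S=\Cent X$ we recover the definition of \cite{FMQ}.

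\begin{lem}\label{generic}
Let $V$ be an irreducible component of the Zariski closure of $S$, and let $f_1,\dots,f_r$ be semialgebraic functions on $S$. There is $h\in\Pol(S)$, not identically zero on $V$, such that each $hf_i$ is integral over $\Pol(S)$. If the $f_i$ are hereditarily rational, one can obtain $hf_i\in\Pol(S)$.
\end{lem}

\begin{proof}
For dimension reasons, the graph of $f_i$ over $V\cap S$ is not Zariski dense in $V\times\R$. So $f_i$ satisfies on $V\cap S$ a polynomial equation whose leading coefficient $q_i$ is non-zero on $V$. In the hereditarily rational case we take an equation of degree one. Put $h=eq_1\cdots q_r$, where $e$ vanishes on the other components but not on $V$.
\end{proof}

\subsection{Models and elementary modifications}

A polynomial homeomorphism $\pi:Y\to X$ is determined up to isomorphism by the ring
$$B=\{g\circ\pi^{-1}\mid g\in\Pol(Y)\}$$
of continuous semialgebraic functions on $X$. We call such a ring a \emph{model} of $X$. The map $\pi$ is biregulous if and only if $B\subset\SRR(X)$, and we then say that the model is \emph{regulous}.

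A model is a reduced finitely generated $\R$-algebra of dimension $\dim X$, and its minimal primes are real. The compositum of two models is a model, given by the fiber product. The restriction of a model to an algebraic subset $W\subset X$ is a model of $W$. The real Nullstellensatz and the Positivstellensatz on $Y$ \cite[Thm.~4.1.4, Cor.~4.4.3]{BCR} read as follows.
\begin{enumerate}
\item[(N)] A real ideal of $B$ containing $h$ contains every element of $B$ that vanishes on $\Z(h)$.
\item[(P)] If $g\in B$ is positive on $X$, then $\sigma g=1+\tau$ for some sums of squares $\sigma,\tau$ in $B$. If $g\geq0$, then $\sigma g=g^{2k}+\tau$ for some such $\sigma,\tau$ and some $k\geq1$.
\end{enumerate}

\begin{defn}
Let $X$ be an algebraic set.
\begin{enumerate}
\item Let $a\in\Pol(X)$ and $c\in\Pol(X)^m$ satisfy $a^3=|c|^2$. The associated cuspidal modification with $m$ squares is the projection
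$$\{(x,b)\in X\times\R^m\mid |b|^2=a(x),\ a(x)b=c(x)\}\to X.$$
\item Let $Q\in\Pol(X)[T]$ be monic of odd degree. Assume that $Q(x,T)$ has a single real root, possibly multiple, for each $x\in X$. The associated monoreal modification is the projection $\{(x,t)\in X\times\R\mid Q(x,t)=0\}\to X$.
\end{enumerate}
\end{defn}

A cuspidal modification is biregulous. Indeed its inverse is given by $b=c/a$ outside $\Z(a)$ and $b=0$ on $\Z(a)$, and this is continuous because $|b|^2=a$. Since some $c_i$ may vanish, modifications with fewer than $m$ squares are included. A monoreal modification is a proper continuous bijection, hence a homeomorphism.

\begin{ex}
\begin{enumerate}
\item Let $X$ be the cubic $x^3=x^2+y^2$, which has an isolated point. With $a=x$ and $c=(x,y)$ we obtain the disjoint union of $X'$ and a point. This modification is finite but not birational.
\item Let $X=\R$, $a=1+x^2$ and $c=(1-3x^2,3x-x^3)$. Then $b_1=4/a-3$, and the model is $\R[x,1/(1+x^2)]$. This modification is birational but not finite.
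\item The polynomial $T^3-x$ defines a monoreal modification of $\R$ which is not biregulous.
\end{enumerate}
\end{ex}

We call \emph{$m$-tower} the model of a finite composition of cuspidal modifications with $m$ squares. We speak of a \emph{mixed $m$-tower} when monoreal modifications are also allowed.

\begin{defn}
Let $C\subset B$ be rings of real functions on a set.
\begin{enumerate}
\item $C$ is \emph{$m$-closed} in $B$ if every $b\in B^m$ with $|b|^2\in C$ and $|b|^2b\in C^m$ belongs to $C^m$.
\item $C$ is \emph{root-closed} in $B$ if it contains every $f\in B$ for which there is a monic $Q\in C[T]$ of odd degree such that, at each point $x$, the only real root of $Q(x,T)$ is $f(x)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{powers}
If $C$ is $m$-closed in $B$, and if $f\in B$ satisfies $f^n\in C$ for all large $n$, then $f\in C$.
\end{lem}

\begin{proof}
Otherwise let $j\geq1$ be maximal with $f^j\notin C$. The vector $(f^j,0,\dots,0)$ contradicts $m$-closedness.
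\end{proof}

\begin{lem}\label{towers}
Let $B$ be a model of $X$. The $m$-towers contained in $B$ form a directed family, whose union is $m$-closed in $B$. The mixed $m$-towers contained in $B$ form a directed family, whose union is $m$-closed and root-closed in $B$.
\end{lem}

\begin{proof}
Let $C$ be a model. If $b$ is a vector of functions such that $|b|^2$ and $|b|^2b$ have entries in $C$, then $C[b]$ is obtained from $C$ by a cuspidal modification. Likewise, adjoining a root $f$ as in the definition is a monoreal modification. So the successive generators of one tower can be adjoined to another tower, which gives directedness. The unions are closed because each condition involves only finitely many of their elements.
\end{proof}

\section{Some algebraic properties of closed subrings}

In this section we fix integers $d\geq1$ and $m>\ell_{d-1}$, an algebraic set $X$ of dimension at most $d$, and a model $B$ of $X$. We consider a ring $C$, with $\Pol(X)\subset C\subset B$, which is $m$-closed in $B$. We do not assume that $C$ is Noetherian, nor that $B$ is integral over $C$.

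\subsection{The conductor}

The following is a real version of Traverso's lemma on radical conductors \cite{Tr}.

\begin{lem}\label{conductor}
The conductor $\co=\{f\in B\mid fB\subset C\}$ is a real ideal of $B$.
\end{lem}

\begin{proof}
Let $b\in B^m$ with $|b|^2\in\co$. For every $f\in B$, both $|fb|^2$ and the entries of $|fb|^2fb$ lie in $\co\subset C$, so that $fb\in C^m$. Hence all the $b_i$ lie in $\co$. In particular $\co$ is radical, and it suffices to show that each prime $\q$ minimal over $\co$ is real.

Choose $u\notin\q$ with $u\q\subset\co$. If $b\in B^m$ and $|b|^2\in\q$, then $|ub|^2\in\co$, so all the $b_i$ lie in $\q$. Thus $-1$ is not a sum of $m-1$ squares in the residue field $k(\q)$. If $\q$ is a minimal prime of $B$, it is real. Otherwise $k(\q)$ has transcendence degree at most $d-1$, and it is real because $m-1\geq\ell_{d-1}$.
\end{proof}

\subsection{Valuations and boundaries}

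Let $D$ be a ring, let $h\in D$, and let $\overline D$ be the image of $D$ in $D_h=D[1/h]$. Denote by $\M(D)$ the set of valuations $v:D_h\to\R\cup\{+\infty\}$, possibly with non-zero support, such that $v\geq0$ on $\overline D$ and $v(h)=1$. We give it the topology of pointwise convergence. We need the following fact.
\begin{enumerate}
\item[(V)] The space $\M(D)$ is compact. If $g\in D_h$ satisfies $v(g)>0$ for all $v\in\M(D)$, then $g^n\in h\overline D$ for all large $n$.
\end{enumerate}
Indeed, $v\mapsto e^{-v}$ identifies $\M(D)$ with the Berkovich spectrum of the completion of $D_h$ for the seminorm $\|g\|=\inf\{e^{-k}\mid k\in\mathbb Z,\ g\in h^k\overline D\}$. This spectrum is compact, and $\lim\|g^n\|^{1/n}=\max_v e^{-v(g)}$ \cite[Thms.~1.2.1 and 1.3.1]{Bk}. If the completion is zero then $h\overline D=D_h$ and $\M(D)$ is empty, so that (V) is trivial.

The next proposition is the key step of the paper.

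\begin{prop}\label{key}
Let $h\in\Pol(X)$ be such that $C_h=B_h$. Then $C$ contains every element of $B$ that vanishes on $\Z(h)$.
\end{prop}

\begin{proof}
Put $R=B_h$, $\M=\M(C)$ and $\N=\M(B)$. Then $\N$ is a closed subset of $\M$. Since $B$ is reduced, the ideal $hB$ maps injectively to $R$, and we identify it with its image. For $g\in R^m$ we write $v(g)=\min_iv(g_i)$. We begin with three observations.

\vskip 1mm
(a) {\it If $g\in hB$ and $v(g)>0$ for all $v\in\M$, then $g\in C$.}

By (V), all large powers of $g$ lie in $hC$, and Lemma \ref{powers} applies.

\vskip 1mm
(b) {\it There is an integer $k\geq1$ such that every $g\in R$ with $v(g)>k$ for all $v\in\N$ lies in $hB$.}

By finiteness of normalization, the integral closure of $\overline B$ in $R$ is a finite $\overline B$-module. Choose $k\geq1$ such that it is contained in $h^{1-k}\overline B$. For $g$ as stated, a power of $g/h^k$ lies in $\overline B$ by (V). Hence $g/h^k\in h^{1-k}\overline B$.

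\vskip 1mm
(c) {\it For every $v\in\M\setminus\N$ there is $g\in R^m$ with $v(|g|^2)>2v(g)+3$.}

Let $F$ be the fraction field of $R/v^{-1}(+\infty)$. It has transcendence degree at most $d$, and the valuation induced on it is non-trivial, and trivial on $\R$. Its residue field $\kappa$ therefore has transcendence degree at most $d-1$.

We check that $\kappa$ is not real. Take $f\in B$ with $v(f)<0$, and $P\in\Pol(X)$ with $P>f^2$ on $X$. By (P) we have $\sigma P=1+\tau+\sigma f^2$ for some sums of squares $\sigma,\tau$. If $\kappa$ were real, the value of a sum of squares would be the least value of its terms, and we would get
$$v(\sigma)+v(P)\leq\min\{0,\ v(\sigma)+2v(f)\}.$$
This is impossible because $v(P)\geq0>v(f)$.

So $-1$ is a sum of $m-1$ squares in $\kappa$. There is then $t\in F^m$ with $v(t)=v(t_1)=0$ such that $\varepsilon=|t|^2$ has positive value. Replacing $t_1$ by $t_1-\varepsilon/(2t_1)$ replaces $\varepsilon$ by $\varepsilon^2/(4t_1^2)$. After finitely many such steps we have $v(\varepsilon)>3$, and we obtain $g$ by clearing denominators.

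\vskip 1mm
We now claim that $\M=\N$. Suppose that this is not the case. Call \emph{boundary} a closed set $\Gamma$, with $\N\subset\Gamma\subset\M$, such that for every $u\in R$ the minimum of $v\mapsto v(u)$ over $\M$ is attained on $\Gamma$. By compactness, the intersection of a chain of boundaries is a boundary. So there is a minimal boundary $\Gamma$. Some element of $B$ has a negative minimum, hence $\Gamma\neq\N$. By (c) there is $g\in R^m$ such that the open subset
$$U=\{v\in\Gamma\setminus\N\mid v(|g|^2)>2v(g)+3\}$$
of $\Gamma$ is non-empty. Note that $v(g)$ is finite for $v\in U$.

The compact set $\Gamma\setminus U$ contains $\N$ and is not a boundary. Hence there are $u\in R$, $v_1\in U$ and $\delta>0$ such that $v_1(u)$ is finite and
$$v(u)\geq v_1(u)+\delta\quad\text{for all }v\in\Gamma\setminus U.$$
(If $U=\Gamma$, take $u=1$.) Let $\lambda_n=\min_{v\in\Gamma}v(u^ng)$. We have $\lambda_n\leq nv_1(u)+v_1(g)$, and $v(g)$ is bounded below on $\Gamma$. So we may fix $n$ large enough to have $v(u^ng)>\lambda_n+k+1$ on $\Gamma\setminus U$. Let $j$ be the integer with $-1\leq\lambda_n+j<0$, and set $b=h^ju^ng\in R^m$. Then
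$$-1\leq\min_{v\in\Gamma}v(b)<0,\qquad\text{and}\qquad v(b)>k\ \text{ on }\Gamma\setminus U.$$

By (b), the entries of $b$ lie in $hB$. The elements $|b|^2$ and $|b|^2b_i$ of $hB$ have positive value on $\Gamma\setminus U$. They also have positive value at each $v\in U$. This is clear if $v(u)=+\infty$, and otherwise
$$v(|b|^2)>2v(b)+3\geq1,\qquad v(|b|^2b_i)>3v(b)+3\geq0.$$
As $\Gamma$ is a boundary, they have positive value on all of $\M$, and they belong to $C$ by (a). Since $C$ is $m$-closed in $B$, we get $b\in C^m$. This contradicts $\min_\Gamma v(b)<0$, and the claim is proved.

For every $f\in B$ we now have $v(hf)\geq1$ on $\M$, so $hf\in C$ by (a). Thus $h\in\co$, and we conclude by Lemma \ref{conductor} and (N).
\end{proof}

\section{Polynomial homeomorphisms and elementary modifications}

\subsection{The factorization theorem}

\begin{thm}\label{factor}
Let $d\geq1$ and $m>\ell_{d-1}$, and let $X$ be an algebraic set of dimension at most $d$. Every regulous model of $X$ is an $m$-tower, and every model of $X$ is a mixed $m$-tower.
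\end{thm}

\begin{proof}
Models are finitely generated. By Lemma \ref{towers}, it is therefore enough to prove the following statement.

\vskip 1mm
{\it Let $B$ be a model of $X$, and let $C$ be $m$-closed in $B$, with $\Pol(X)\subset C\subset B$. Assume either that $B$ is regulous, or that $C$ is root-closed in $B$. Then $C=B$.}
\vskip 1mm

We argue by Noetherian induction on $X$, the empty case being trivial. Put $A=\Pol(X)$. We first find a non-zero $h\in A$ with $C_h=B_h$. If $B$ is regulous, it is given by Lemma \ref{generic}.

Assume instead that $C$ is root-closed. Let $\p$ be a minimal prime of $A$, and let $K$ be the field $A_{\p}$. The $K$-algebra $B_{\p}$ is non-zero and reduced, and it is finite by Lemma \ref{generic}. So it has a primitive element, which we may take to be some $f\in B$, with separable minimal polynomial $P$ of degree $n$. For a suitable $h\in A\setminus\p$ we have $P\in A_h[T]$, the discriminant of $P$ is invertible in $A_h$, and $B_h\simeq A_h[T]/(P)$.

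When $h(x)\neq0$, the real roots of $P(x,T)$ correspond to the points over $x$ of the algebraic set defined by $B$. So $f(x)$ is the only real root. It is simple, hence $n$ is odd. For $r$ large, the polynomial $h^{rn}P(T/h^r)$ extends to a monic $Q\in A[T]$ equal to $T^n$ on $\Z(h)$. At every point of $X$, its only real root is the value of $h^rf$. Thus $h^rf\in C$ and $C_h=B_h$.

In both cases, $W=\Z(h)$ is a proper algebraic subset of $X$. By Proposition \ref{key}, the ring $C$ contains the kernel of $B\to B_{|W}$. So an element of $B$ lies in $C$ as soon as its restriction lies in $C_{|W}$. In particular $C_{|W}$ is $m$-closed in $B_{|W}$, and it suffices to prove that $C_{|W}=B_{|W}$. If $B$ is regulous, this is the induction hypothesis.

In the other case we must first check that $C_{|W}$ is root-closed in $B_{|W}$. Let $f\in B$, and let $Q\in C[T]$ be monic of odd degree, such that $f(x)$ is the only real root of $Q(x,T)$ for all $x\in W$. We may assume $\deg Q\geq3$. Write $Q=(T-f)H+Q(f)$, where $H\in B[T]$ is monic of even positive degree. For $x\in W$, the polynomial $H(x,T)$ has at most one real root, so it is non-negative. The continuous semialgebraic function
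$$\nu(x)=\max\{0,\ -\min_{t\in\R}H(x,t)\}$$
thus vanishes on $W$. By (L), we have $\nu^k\leq h^2G$ for some odd $k$ and some $G\in A$. Consider the monic polynomial of odd degree
$$\widetilde Q=(T-f)^k\big(H^k+h^2(G+1)\big)\in B[T].$$
It coincides with $Q^k$ on $W$, so its coefficients lie in $C$. Outside $W$, its second factor is at least $h^2>0$ for all real $T$. Hence $f(x)$ is the only real root of $\widetilde Q(x,T)$ for every $x\in X$, and $f\in C$. The induction hypothesis now applies.
\end{proof}

\subsection{The number of squares}

The next result completes the proof of Theorem A.

\begin{thm}\label{optimal}
Let $X$ be an algebraic set of dimension $d\geq1$, and let $\ell=\ell_{d-1}$. There is a cuspidal modification of $X$ with $\ell+1$ squares which is not a composition of finite polynomial homeomorphisms and cuspidal modifications with $\ell$ squares.
\end{thm}

\begin{proof}
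Let $V$ be an irreducible component of $X$ of dimension $d$, and let $K=\K(V)$. We first construct a local ring $\SO$ of $\Pol(V)$ which is a discrete valuation ring with residue field of level $\ell$.

The field $K$ is the function field of a hypersurface in $\mathbb P^{d+1}_{\R}$ having a non-singular real point. We project it from such a point if its degree is even, and from a real point outside it if its degree is odd. This presents $K$ as an extension of odd degree of $\R(t)=\R(t_1,\dots,t_d)$. Let $\Lambda$ be the integral closure of $\R[t]$ in $K$. It is finite over $\R[t]$ and birational to $\Pol(V)$. So there is a non-zero $g\in\R[t]$ such that the localizations of $\Lambda$ at primes not containing $g$ are local rings of $\Pol(V)$.

Take a non-real field $L$ of level $\ell$ and transcendence degree at most $d-1$. Replacing it by the subfield generated over $\R$ by the terms of a shortest representation of $-1$, we may assume that it is finitely generated. Adding indeterminates does not change the level, so we may assume that its transcendence degree is $d-1$. Then $L$ is the fraction field of $\R[t]/(F)$ for some irreducible $F$. After a translation of $F$, we may assume that $F$ does not divide $g$. Indeed, $g$ would otherwise vanish on $z+\R^d$, where $z$ is a complex zero of $F$.

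The ramification indices and residual degrees of the primes of $\Lambda$ over $(F)$ satisfy $\sum e_if_i=[K:\R(t)]$. So some $f_i$ is odd, and we let $\SO$ be the corresponding local ring. By Springer's theorem, anisotropic quadratic forms stay anisotropic in extensions of odd degree \cite[Ch.~VII]{La}. Hence the residue field of $\SO$ has level $\ell$.

We can now choose $x_0,\dots,x_\ell\in\Pol(X)$ such that $x_0$ is a unit of $\SO$, while $a=x_0^2+\cdots+x_\ell^2$ lies in its maximal ideal. Put $\rho=a-x_0^2$ and
$$c_0=x_0^3-3x_0\rho,\qquad c_i=x_i(3x_0^2-\rho)\quad(1\leq i\leq\ell).$$
Then $a^3=|c|^2$. Let $B=\Pol(X)[b]$ be the model of the associated modification. As $B\subset\SRR(X)$, restriction to $V$ defines a morphism $B\to K$. Let $C$ be the inverse image of $\SO$. Since $c_0=4x_0^3-3x_0a$ is a unit of $\SO$, the element $b_0=c_0/a$ is not in $C$.

The ring $C$ contains $\Pol(X)$ and is integrally closed in $B$. It is also $\ell$-closed in $B$. Indeed, the sum of $\ell$ squares is anisotropic over the residue field, so a vector $y\in K^\ell$ with $|y|^2\in\SO$ lies in $\SO^\ell$. A decomposition as in the statement would therefore give, step by step, $B\subset C$, which is false.
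\end{proof}

\subsection{Homeomorphisms between central loci}

On a semialgebraic set, sums of squares are replaced by an inequality. For rings of functions $C\subset B$, consider the condition
\begin{equation}\tag{$*$}
b\in B,\quad a\in C,\quad b^2\leq a,\quad ab\in C\quad\Longrightarrow\quad b\in C.
\end{equation}
It is close in spirit to the convexity conditions of \cite{SM}. Taking $a=b^2$ shows that it implies $1$-closedness.

\begin{prop}\label{semialg}
Let $S$ be a closed semialgebraic set, and let $B$ be a finitely generated $\Pol(S)$-algebra of continuous semialgebraic functions on $S$. Let $\Pol(S)\subset C\subset B$ satisfy $(*)$. Assume either that $B\subset\SRR(S)$, or that $C$ is integrally closed in $B$. Then $C=B$.
\end{prop}

\begin{proof}
We use Noetherian induction on the Zariski closure of $S$, and we may assume $S\neq\emptyset$. Lemma \ref{generic} gives a non-zero $h\in\Pol(S)$ with $C_h=B_h$. Let $f\in B$, and choose $P\in\Pol(S)$ with $f^2\leq P$. If $h^jf\in C$ with $j\geq2$, then $(*)$ applies to $b=h^{j-1}f$ and $a=h^{2j-2}P$, because $3j-3\geq j$. It follows that $hB\subset C$.

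Let $W=\Z(h)$. We claim that $(*)$ remains true when the inequality $b^2\leq a$ is only assumed on $W$. The function $\nu=\max\{0,b^2-a\}$ then vanishes on $W$, and $0\leq b^2\leq a+\nu$. For all $k\geq1$ we have
$$b^{2k}\leq2^k(a^k+2\nu^k).$$
This is clear where $a\geq0$, and where $a<0$ it follows from $|a|\leq\nu$ and $b^2\leq\nu$. For $k$ large, (L) gives $P_k\in\Pol(S)$ with $\nu^k\leq h^2P_k$. The element $a_k=2^k(a^k+2h^2P_k)$ of $C$ satisfies $(b^k)^2\leq a_k$. Moreover $a_kb^k\in C$, since $ab\in C$ and $hB\subset C$. So $b^k\in C$ for all large $k$, and the claim follows from Lemma \ref{powers}.

The case $a=0$ of the claim shows that $C$ contains the kernel of $B\to B_{|W}$. The claim then shows that $C_{|W}\subset B_{|W}$ satisfies $(*)$. If $C$ is integrally closed in $B$, then so is $C_{|W}$ in $B_{|W}$, again because $C$ contains this kernel. By induction $C_{|W}=B_{|W}$, whence $C=B$.
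\end{proof}

Let us say that a birational polynomial map $Z\to X$ is \emph{centrally cuspidal} if $\Pol(Z)=\Pol(X)[b]$, where $b^2\leq a$ on $\Cent Z$ for some $a\in\Pol(X)$ with $ab\in\Pol(X)$.

\begin{thm}\label{central}
Let $\pi:Y\to X$ be a birational polynomial map, not necessarily finite.
\begin{enumerate}
\item The map $\Cent Y\to\Cent X$ is bijective with a hereditarily rational inverse if and only if $\pi$ is a composition of centrally cuspidal maps.
\item It is a homeomorphism if and only if $\pi$ is a composition of centrally cuspidal maps and of finite birational maps $Z_1\to Z_0$ through which $Z_0^{w_c}\to Z_0$ factorizes.
\end{enumerate}
\end{thm}

\begin{proof}
A birational polynomial map $Z\to X$ is an isomorphism between Zariski dense open sets of non-singular points, so it sends $\Cent Z$ onto a dense subset of $\Cent X$. If it is centrally cuspidal, then $\Cent Z\to\Cent X$ is proper since $b^2\leq a$, hence surjective. On $\Cent Z$ the function $b$ equals $(ab)/a$ where $a\neq0$, and $0$ elsewhere. So this map is bijective, with a hereditarily rational inverse. By \cite[\S\S3--4]{FMQ}, the finite maps in (2) are exactly the finite birational maps that induce a homeomorphism of the central loci. This proves that the conditions are sufficient.

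Conversely, assume that $\Cent Y\to\Cent X$ is a homeomorphism, and view $B=\Pol(Y)$ as a ring of functions on $S=\Cent X$. A finitely generated $\Pol(X)$-subalgebra of $B$ is of the form $\Pol(Z)$, with birational maps $Y\to Z\to X$. The map $\Cent Y\to\Cent Z$ is a closed embedding with dense image, so all these central loci are identified with $S$. As in Lemma \ref{towers}, the subalgebras obtained by the allowed compositions form a directed family. Their union satisfies $(*)$, and in case (2) it is integrally closed in $B$. It equals $B$ by Proposition \ref{semialg}, so $B$ belongs to the family.
\end{proof}

\begin{rem}
Statement (1) applies to $\pi^{s_c}$. It gives a criterion in the manner of Swan: $X$ is centrally seminormal if and only if every finite centrally cuspidal map $Z\to X$ is an isomorphism.
\end{rem}

\section{Seminormalization and weak-normalizations of the whole real locus}

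\subsection{Universal property for the seminormalization}

\begin{thm}\label{semi}
Every algebraic set $X$ has a biggest regulous model which is finite over $\Pol(X)$. Let $\pi^s:X^s\to X$ be the corresponding map.
\begin{enumerate}
\item A polynomial map $\pi:Y\to X$ is finite and biregulous if and only if $\pi^s=\pi\circ\varphi$ for a surjective polynomial map $\varphi:X^s\to Y$.
\item Every polynomial map $Z\to X$ lifts uniquely to a polynomial map $Z^s\to X^s$, and $(X^s)^s=X^s$.
\item Let $d=\dim X\geq1$. Then $\pi^s$ is a composition of finite cuspidal modifications with $\ell_{d-1}+1$ squares, and $X^s=X$ if and only if every such modification of $X$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Take the irreducible components of $X$, those of their singular loci, and so on. We get irreducible algebraic subsets $V_1,\dots,V_r$ with $X=\bigcup\Cent V_i$. By continuity, the morphism $\SRR(X)\to\prod\K(V_i)$ is injective. So the integral closure of $\Pol(X)$ in $\SRR(X)$ embeds in $\prod\Pol(V_i')$, and it is a Noetherian $\Pol(X)$-module. The finite regulous models are submodules of it, and they are stable under compositum. Hence one of them contains all the others.

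This gives the direct implication in (1). Conversely, if $\pi^s=\pi\circ\varphi$ with $\varphi$ surjective, then $\varphi$ and $\pi$ are bijective. The inverse $\varphi\circ(\pi^s)^{-1}$ of $\pi$ is hereditarily rational, and $\Pol(Y)\subset\Pol(X^s)$ is finite over $\Pol(X)$.

For (2), the projection $Z\times_XX^s\to Z$ is finite and biregulous, so $Z^s\to Z$ factorizes through it. The lifting is unique because $\pi^s$ is injective. The equality $(X^s)^s=X^s$ holds because finite biregulous maps are stable under composition. Finally, (3) follows from Theorem \ref{factor}.
\end{proof}

\subsection{Without finiteness}

\begin{thm}\label{regulous}
The ring $\SRR(X)$ is the union of the regulous models of $X$. If $d=\dim X\geq1$, it is therefore the union of the $(\ell_{d-1}+1)$-towers.
\end{thm}

\begin{proof}
Let $C\subset\SRR(X)$ be the directed union of the regulous models. For every $n$, it is $n$-closed in the ring of all functions on $X$.

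We first show that every $g\in C$ with $g\geq0$ is a sum of squares in $C$. We start from the identity behind Kreisel's continuous solution of Hilbert's seventeenth problem. By (P), applied in a regulous model containing $g$, we have $\sigma g=g^{2k}+\tau$. Call this element $D$. The product $\sigma D$ is a sum of squares, say $\sigma D=|w|^2$ with $w\in C^r$. Define $u=gw/D$ outside $\Z(g)$, and $u=0$ on $\Z(g)$. Then $|u|^2=g$ and $Du=gw$.

The ideal $J=\{a\in C\mid au\in C^r\}$ contains $D$, and it is real. Indeed, if $\sum a_j^2\in J$, the vector $b=(a_ju_i)_{i,j}$ satisfies $|b|^2=g\sum a_j^2\in J$. So $|b|^2b$ has entries in $C$, and hence so has $b$. From $g^{2k}+\tau\in J$ we now get $g\in J$, that is $|u|^2u\in C^r$. Therefore $u\in C^r$, as required.

Next, let $b$ be a function such that $b^2\leq a$, with $a\in C$ and $c=ab\in C$. We can write $a^3-c^2=|u|^2$, where $u$ has entries in $C$. Then $b$ is the first function adjoined by the cuspidal modification associated with $a^3=c^2+|u|^2$, so $b\in C$.

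Finally, let $f\in\SRR(X)$ and $B=\Pol(X)[f]$. We have just seen that $C\cap B\subset B$ satisfies $(*)$. Proposition \ref{semialg} gives $f\in C$. The last assertion follows from Theorem \ref{factor}.
\end{proof}

\begin{rem}
If $\dim X\geq1$, there is no biggest biregulous map onto $X$. Indeed, every model then has a maximal ideal with residue field $\CC$, whereas all the elements $1+f^2$ are invertible in $\SRR(X)$. So, without finiteness, no single algebraic set can play the role of $X^s$.
\end{rem}

\subsection{Universal property for the weak-normalizations}

We turn to finite birational bijections, with no condition on the inverse. Put $A=\Pol(X)$ and $A'=\Pol(X')$. The finite birational maps $Y\to X$ correspond to the intermediate rings $A\subset B\subset A'$ \cite[Prop.~3.2]{FMQ}. By the fibers of $B$ we mean the real fibers of $Y\to X$, and we call $B$ \emph{injective} or \emph{bijective} when $Y\to X$ is so.

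Let $V\subset X$ be an irreducible algebraic subset, with ideal $\p$ and function field $K$. We set
$$B(\p)=B_{\p}/\sqrt{\p B_{\p}}=\prod_{\q\cap A=\p}k(\q).$$
If $A\subset C\subset B$, then by lying over $C(\p)$ is the image of $C_{\p}$ in $B(\p)$. Following \cite{FMQ2}, a finite extension of $K$ is \emph{monoreal} if the minimal polynomial of a primitive element has exactly one root in every real closed extension of $K$. The parity argument in the next lemma appears in \cite{FMQ2} for field extensions.

\begin{lem}\label{fiber}
The general fiber of $B$ over $V$ is empty if and only if no factor of $B(\p)$ is real. It is a single point if and only if exactly one factor is real and this factor is monoreal. If $B$ is injective, one of these two cases occurs.
\end{lem}

\begin{proof}
Write $B(\p)=K[T]/(P)$ with $P$ separable. For $x$ in a non-empty Zariski open subset of $V$, the fiber over $x$ is the set of real roots of $P(x,T)$. By the Tarski--Seidenberg principle and the Artin--Lang theorem \cite[Ch.~7]{BCR}, this set has $j$ elements for $x$ in a Zariski dense subset of $V$ if and only if $P$ has exactly $j$ roots in some real closed extension of $K$.

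It remains to consider the case where $P$ has at most one root in each real closed extension, and some factor of $B(\p)$ is real. The corresponding factor of $P$ has exactly one root in some real closed extension, so its degree is odd. It then has a root in every real closed extension. Hence it is monoreal, and the other factors are not real.
\end{proof}

Two intermediate rings $B,C$ \emph{agree outside} an algebraic subset $E\subset X$ if $B_h=C_h$ for every $h\in A$ vanishing on $E$. They then have the same fibers over $X\setminus E$, and $B(\p)=C(\p)$ whenever $V\not\subset E$.

\begin{lem}\label{inj}
Every intermediate ring $B$ contains a biggest injective intermediate ring $B^\circ$. If the fibers of $B$ outside an algebraic subset $E$ have at most one point, then $B^\circ$ and $B$ agree outside $E$.
\end{lem}

\begin{proof}
The ring $A$ is injective, a compositum of injective rings is injective, and $B$ is a Noetherian $A$-module. This gives $B^\circ$. Let $h\in A$ vanish on $E$. The ring $A+hB$ has the same fibers as $B$ outside $\Z(h)$. A morphism $A+hB\to\R$ that kills $h$ kills $hB$, because $(hb)^2=h\cdot hb^2$, so it is determined by its restriction to $A$. Thus $A+hB$ is injective, and $hB\subset B^\circ$.
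\end{proof}

We now define a rooted tree of injective rings. Its root is $(A')^\circ$. Given a vertex $B$, let $\Delta(B)$ be the Zariski closure of the set of points of $X$ over which the fiber of $B$ is empty. If $\Delta(B)=\emptyset$, then $B$ is bijective and it is a leaf. Otherwise we choose one irreducible component $V$ of $\Delta(B)$, with ideal $\p$ and function field $K$. The children of $B$ are indexed by the pairs $(\q,M)$, where $\q$ is a prime of $B$ over $\p$ and $M$ is a maximal monoreal subextension of $K\subset k(\q)$. They are the rings
$$B_{\q,M}=\{b\in B\mid b\bmod\q\in M\}^\circ.$$

\begin{thm}\label{weak}
This tree is finite. Its leaves $\Pol(X_1^w),\dots,\Pol(X_N^w)$ are pairwise distinct, and they are exactly the maximal bijective intermediate rings. Consequently:
\begin{enumerate}
\item A finite birational map $\pi:Y\to X$ is bijective if and only if one of the maps $X_i^w\to X$ factorizes through $\pi$ by a surjection.
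\item There is a biggest finite birational bijection onto $X$ if and only if, at each vertex other than a leaf, a single prime $\q$ lies over $\p$ and $k(\q)$ has a biggest monoreal subextension.
\item This condition holds when $X'\to X$ is surjective, in particular when $X$ is central.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a vertex $B$ and data $V,\q,M$ as above. The points with empty fiber are Zariski dense in $V$, so no factor of $B(\p)$ is real, by Lemma \ref{fiber}. The ring $G=\{b\in B\mid b\bmod\q\in M\}$ contains $A+\p B$. So it agrees with $B$ outside $V$, and
\begin{equation}\label{child}
G(\p)=M\times\prod_{\q'\neq\q}k(\q')\ \subset\ B(\p).
\end{equation}
By Lemma \ref{fiber}, there is an algebraic subset $E\subsetneq V$ such that the fibers of $G$ over $V\setminus E$ are single points. By Lemma \ref{inj}, the child $B_{\q,M}=G^\circ$ agrees with $G$ outside $E$. Hence $\Delta(B_{\q,M})$ is contained in the union of $E$ and of the other components of $\Delta(B)$. In particular it is strictly smaller than $\Delta(B)$ and does not contain $V$. So the tree has no infinite branch. Each vertex has finitely many children, so the tree is finite.

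All the steps after $B_{\q,M}$ are performed along subsets that do not contain $V$. Thus every descendant $C$ of $B_{\q,M}$ has $C(\p)$ equal to the algebra \eqref{child}. For different pairs $(\q,M)$, these subalgebras of $B(\p)$ are incomparable. If the primes are equal, this follows from the maximality of $M$. If they differ, it follows from $M\neq k(\q)$, which holds because $k(\q)$ is not real. Therefore distinct leaves are incomparable rings.

Now let $C$ be any bijective intermediate ring. It is contained in the root. Suppose that it is contained in a vertex $B$ which is not a leaf. By Lemma \ref{fiber}, the algebra $C(\p)$ has a monoreal factor $k(\mathfrak r)$. Choose a prime $\q$ of $B$ over $\mathfrak r$, and a maximal monoreal subextension $M$ of $k(\q)$ containing $k(\mathfrak r)$. Then $C\subset G$, and $C\subset B_{\q,M}$ since $C$ is injective. So $C$ is contained in a leaf.

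This shows that the leaves are the maximal bijective rings, and (1) and (2) follow. If $X'\to X$ is surjective, the root is already bijective. This is the case when $X$ is central, by \cite[Prop.~3.3]{FMQ}.
\end{proof}

\section{Curves and a surface}

Let $X$ be a curve, all of whose components have dimension one. The set $X\setminus\Cent X$ consists of finitely many isolated points. For such a point $x$, the complex fiber of $X'\to X$ consists of $r_x\geq1$ pairs of conjugate non-real points.

\begin{prop}
The seminormalization $X^s$ is the disjoint union of $X^{s_c}$ and of the isolated points of $X$. The number of maximal finite birational bijections onto $X$ is $\prod_xr_x$, where $x$ runs over the isolated points.
\end{prop}

\begin{proof}
The curve $X^{s_c}$ is central \cite[Prop.~5.1]{FMQ}, so the disjoint union is finite and biregulous over $X$. By definition of $X^{s_c}$, its ring contains every element of $\SRR(X)$ which is integral over $\Pol(X)$. So it is $X^s$.

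By Lemma \ref{inj}, the root of the tree agrees with $\Pol(X')$ outside the central singular points of $X$, and its empty fibers are those over the isolated points. The step performed at $x$ changes nothing outside $x$. It offers $r_x$ choices for $\q$, each with $k(\q)=\CC$ and $M=\R$. We conclude by Theorem \ref{weak}.
\end{proof}

The curve of \cite[Ex.~5.6]{FMQ} has one isolated point, with $r_x=2$. In higher dimension, a biggest bijection can fail to exist even when there is only one choice for $\q$.

\begin{ex}
Let $\q=(1+x^2)\subset\R[x,t]$ and $A=\R[t^3]+\q$. The ring $\R[x,t]$ is finite and birational over $A$. So $A=\Pol(X)$ for an irreducible surface $X$ with normalization $\R^2$. As a set, $X$ is the disjoint union of a plane and of the line $V$ with ring $A/\q=\R[t^3]$. The normalization is injective, and it misses exactly $V$.

The only prime over the ideal of $V$ is $\q$, and $k(\q)=\CC(t)$ is the splitting field of $T^3-t^3$ over $\R(t^3)$. Its maximal monoreal subextensions are the three fields $\R(\zeta t)$ with $\zeta^3=1$. The inverse images of the rings $\R[\zeta t]$ under $\R[x,t]\to\CC[t]$ are bijective. So there are exactly three maximal finite birational bijections onto $X$.
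\end{ex}

\end{document}
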